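# Gaussian Gabor Frames near the Critical Density and the Muckenhoupt Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the separated sets $\Lambda\subset\mathbb R^2$ for which the Gaussian Gabor system over $\alpha\Lambda$ degenerates at the slowest possible rate on both sides of $\alpha=1$. The lower frame bound and the lower Riesz bound both vanish linearly if and only if a generating function of $\Lambda$ defines a planar $A_2$ weight. Equivalently, a logarithmic discrepancy of $\Lambda$ is exponentially integrable with exponent $2$. This is a counterpart of Pavlov's theorem for the Fock space, which has no Riesz bases of reproducing kernels. For linearly repetitive sets of density one, the frame bound alone decides the matter.

We also prove a two-sided quantitative form of the Lyubarskii–Seip–Wallstén theorem for arbitrary separated sets. As an application, arbitrarily small independent jitter of the square lattice makes the condition number blow up exponentially, while small locally balanced jitter preserves the optimal rate.

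## 1. Introduction

Let $\varphi(s)=2^{1/4}e^{-\pi s^2}$, and for $z=x-i\omega\in\mathbb C$ put $\varphi_z(s)=e^{2\pi i\omega s}\varphi(s-x)$. For a separated set $\Lambda\subset\mathbb C$, the *lower frame bound* $A(\Lambda)$ and the *lower Riesz bound* $A'(\Lambda)$ are the largest constants such that
$$
A(\Lambda)\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\langle f,\varphi_\lambda\rangle|^2,\qquad 
A'(\Lambda)\|c\|_2^2\le\Big\|\sum_{\lambda\in\Lambda}c_\lambda\varphi_\lambda\Big\|_2^2
$$
for all $f\in L^2(\mathbb R)$ and $c\in\ell^2(\Lambda)$. By the work of Lyubarskii, Seip and Wallstén [12, 16], $A(\Lambda)>0$ exactly when the lower Beurling density exceeds $1$, and $A'(\Lambda)>0$ exactly when the upper density is less than $1$.

Suppose that $\Lambda$ has *density one*, meaning that discs of radius $R$ contain $\pi R^2+o(R^2)$ points, uniformly in the center. Then $\alpha\Lambda$ generates a frame for $\alpha<1$ and a Riesz sequence for $\alpha>1$. Near $\alpha=1$ the condition numbers are comparable to $1/A(\alpha\Lambda)$ and $1/A'(\alpha\Lambda)$.

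Extending Bellissard's theorem on spectral edges [4], Gröchenig, Romero and Speckbacher [9] proved that $A(\alpha\Lambda)$ is Lipschitz in $\alpha$, for a large class of windows. For every set of density one they deduced
$$
A(\alpha\Lambda)\lesssim 1-\alpha. \tag{1.1}
$$
For the square lattice the reverse inequality is due to Borichev, Gröchenig and Lyubarskii [6]. For general lattices the leading coefficient of the condition number is found in [18]. Two questions remain for non-uniform sets. Which sets attain the rate (1.1)? What determines the blow-up for the others?

### 1.1. Results

Fix $0<r\le1/8$ such that distinct points of $\Lambda$ are at least $4r$ apart, and a radial function $0\le\eta\in C_c^\infty(D(0,r))$ with integral $1$. Set
$$
\nu=\sum_{\lambda\in\Lambda}\eta(\cdot-\lambda),\qquad \ell=\eta*\log|\cdot|-\log|\cdot|,\qquad k_R=\eta*\ell(\cdot/R).
$$
The function $\ell$ is nonnegative and supported in $D(0,r)$. For $R\ge1$, $k_R$ is a smooth, compactly supported version of $\log^+\frac{R}{1+|z|}$. The *logarithmic discrepancy* of $\Lambda$ at scale $R$ is
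$$
N_R(z)=\sum_{\lambda\in\Lambda}k_R(z-\lambda)-\int_{\mathbb C}k_R .
$$

**Theorem 1.1.** *For a separated set $\Lambda\subset\mathbb C$ the following are equivalent.*

(a) *$A(\alpha\Lambda)\gtrsim1-\alpha$ as $\alpha\uparrow1$, and $A'(\alpha\Lambda)\gtrsim\alpha-1$ as $\alpha\downarrow1$.*

(b) *There is an entire function $G$, with simple zeros on $\Lambda$ and no other zeros, such that*
$$
\frac{|G(z)|^2e^{-\pi|z|^2}}{\min\{1,\operatorname{dist}(z,\Lambda)\}^2} \tag{1.2}
$$
*is a Muckenhoupt $A_2$ weight on $\mathbb R^2$.*

(c) $\displaystyle\sup_{a\in\mathbb C,\ R\ge1}\ \frac1{R^2}\int_{D(a,R)}e^{2|N_R(z)|}\,dz<\infty.$

*If these conditions hold, both estimates in* (a) *are two-sided.*

We call such a set a *Muckenhoupt set*. No density or regularity assumption on $\Lambda$ is made in the theorem.

Condition (b) parallels Pavlov's description of Riesz bases of exponentials [15]; see also [13]. Riesz bases of reproducing kernels have been described in Fock spaces with slowly growing weights [3], but the classical Fock space has none. Theorem 1.1 shows that the $A_2$ condition still has an exact meaning there: it singles out the sets that are as close to Riesz bases as Lipschitz continuity allows.

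The first half of (a) survives the addition of points, so by itself it does not imply (b). It is equivalent to a Poincaré inequality for $\bar\partial$ with the weight (1.2); see Section 3.2. For the standard models of perfect quasicrystals, however, it suffices. Recall that $\Lambda$ is *linearly repetitive* [11] if there is $K$ such that, for all $R\ge1$ and $a\in\mathbb C$, every disc of radius $KR$ contains a point $a'$ with $(\Lambda-a')\cap D(0,R)=(\Lambda-a)\cap D(0,R)$.

**Theorem 1.2.** *Let $\Lambda$ be separated, linearly repetitive, and of density one. Then $A(\alpha\Lambda)\asymp1-\alpha$ as $\alpha\uparrow 1$ if and only if $\Lambda$ is a Muckenhoupt set.*

For the second question, let $g_\Omega$ be the Green function of $\Omega$, with singularity $-\log|z-\zeta|$. Define the maximal *deficit* and *excess* of $\Lambda$ relative to the density $t$ by
$$
\Gamma_\pm(t)=\sup_{\Omega,\ z\in\Omega}\ \pm\int_\Omega g_\Omega(z,\zeta)\big(t-\nu(\zeta)\big)\,d\zeta\ \in[0,\infty],
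$$
where $\Omega$ runs over all bounded smooth domains.

**Theorem 1.3.** *Let $\Lambda$ be separated, $1/2\le\alpha^2\le2$, and $0<\delta\le1$. With constants depending only on $r$ and $\eta$,*
$$
\delta\, e^{-2\Gamma_+(\alpha^2+\delta)}\lesssim A(\alpha\Lambda)\lesssim\delta^{-1}e^{-2\Gamma_+(\alpha^2-\delta)},
$$
$$
\delta\, e^{-2\Gamma_-(\alpha^2-\delta)}\lesssim A'(\alpha\Lambda)\lesssim\delta^{-1}e^{-2\Gamma_-(\alpha^2+\delta)} .
$$

Thus the condition number of the frames grows at most polynomially as $\alpha\uparrow1$ if and only if $\Gamma_+(1-\delta)=O(\log\frac1\delta)$. If $\Gamma_+(1-\delta)\sim\kappa\delta^{-\beta}$ with $\kappa,\beta>0$, then $\log(1/A(\alpha\Lambda))\sim2\kappa(1-\alpha^2)^{-\beta}$.

### 1.2. Perturbed lattices

The criteria can be evaluated in concrete cases. Below, $n$ runs over $\mathbb Z+i\mathbb Z$.

**Theorem 1.4.**

(i) *Let $\Lambda=\{n+\xi_n\}$ with $|\xi_n|\le\varepsilon\le1/4$, and let $3/4\le\alpha<1$. Then*
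$$A(\alpha\Lambda)\gtrsim(1-\alpha)\,e^{-C\varepsilon^2/(1-\alpha)}.$$
*If the $\xi_n$ are independent and uniformly distributed in $D(0,\varepsilon)$, then almost surely, for all such $\alpha$,*
$$A(\alpha\Lambda)\lesssim(1-\alpha)^{-1}e^{-c\varepsilon^2/(1-\alpha)} .$$

(ii) *Partition the lattice into blocks of diameter at most $d$. If the $\xi_n$ sum to zero on each block and $\sup|\xi_n|\le\varepsilon_0(d)$, then $\{n+\xi_n\}$ is a Muckenhoupt set.*

(iii) *Let $(b_n)$ be a bounded complex sequence such that the points $\lambda_0=0$ and $\lambda_n=n\exp\big(b_n/(2\pi|n|^2)\big)$, $n\neq0$, are distinct. They form a Muckenhoupt set if and only if there are $\theta<1$ and $C$ such that*
$$
\Big|\sum_{R<|n|\le R'}\frac{\operatorname{Re}b_n}{2\pi|n|^2}\Big|\le\theta\log\frac{R'}R+C,\qquad 1\le R<R'.
$$
*In particular $\sup|\operatorname{Re}b_n|<1$ suffices, and the constant $1$ is sharp.*

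(iv) *Let $\tau$ be the golden ratio. The Fibonacci grid $\Lambda=\{\lfloor m\tau\rfloor/\tau+im':m,m'\in\mathbb Z\}$ satisfies $\liminf_{\alpha\uparrow1}A(\alpha\Lambda)/(1-\alpha)=0$.*

Part (iii) is a planar version of Avdonin's averaged form of the Kadets $1/4$ theorem [2]. The uniqueness problem for perturbations of critical sets is studied in [1].

### 1.3. Methods

We first show that $A$ and $A'$ are comparable to the best constants in two weighted estimates for $\bar\partial$, with mutually reciprocal weights. The weights, and the use of $\bar\partial$ for the sufficiency direction, come from Berndtsson and Ortega-Cerdà [5]. Cauchy transforms appear at the critical lattice in [7].

A dilation multiplies the weights by a Gaussian. Averaging over the center of this Gaussian, in the spirit of [4, 9], turns (a) into a pair of scale-invariant Poincaré inequalities. The central step, Proposition 3.4, shows that such a pair forces the $A_2$ condition up to a harmonic factor.

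The lower bounds in Theorem 1.3 use a familiar comparison with a subharmonic weight; see [5] and, for Pauli operators, [8]. The upper bounds combine an obstacle problem with the Ohsawa–Takegoshi theorem. All arguments rely on one complex variable, so the results, unlike (1.1), concern only the Gaussian window on the line.

Section 2 collects standard facts. Theorems 1.1–1.3 are proved in Section 3, and Theorem 1.4 in Section 4.

## 2. Background and Tools

### 2.1. Notation

Integrals are taken with respect to area. We write $\langle f\rangle_D$ for the mean over a disc $D$, $\|u\|_w^2=\int|u|^2w$, and $[w]_D=\langle w\rangle_D\langle 1/w\rangle_D$. Thus $w\in A_2$ means $\sup_D[w]_D<\infty$. For such a weight, $w\,dz$ is doubling, $\log w\in\mathrm{BMO}$, and the Hardy–Littlewood maximal operator is bounded on $L^2(w)$ [17, Ch. V].

The Cauchy transform $\mathcal Cf(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}d\zeta$ satisfies $\bar\partial\,\mathcal Cf=f$. We set $\eta_R=R^{-2}\eta(\cdot/R)$ and $\ell_R=\ell(\cdot/R)$, so that $\Delta\ell_R=2\pi(\eta_R-\delta_0)$.

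### 2.2. The Fock space

Let $t=\alpha^2\in[1/2,2]$, and put
$$
\|F\|_t^2=\int|F(z)|^2e^{-\pi t|z|^2}dz,\qquad |b|_t^2=\sum_{\lambda\in\Lambda}|b(\lambda)|^2e^{-\pi t|\lambda|^2}.
$$
By the Bargmann transform and a change of scale, $tA(\alpha\Lambda)$ is the infimum of $|F|_t^2$ over entire $F$ with $\|F\|_t=1$. Likewise, $(tA'(\alpha\Lambda))^{-1/2}$ is the least $K$ such that every $b$ with $|b|_t<\infty$ is interpolated by an entire $F$ with $\|F\|_t\le K|b|_t$. Both $A(\alpha\Lambda)$ and $A'(\alpha\Lambda)$ are $\lesssim1$.

### 2.3. Weighted estimates for $\bar\partial$

For a smooth real function $V$ with bounded Laplacian, let
$$
E(V)=\inf_{0\ne u\in C_c^\infty(\mathbb C)}\frac{\int|\bar\partial u|^2e^{2V}}{\int|u|^2e^{2V}} .
$$
By truncation and mollification, the infimum may be taken over all $u\neq0$ with $u,\bar\partial u\in L^2(e^{2V})$. The substitution $u\mapsto ue^q$, with $q$ holomorphic, shows that estimates of this kind do not change when a harmonic function is added to $V$.

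*Local estimates.* On a disc of radius $\rho$ we have $V=\operatorname{Re}q+O(\rho^2\|\Delta V\|_\infty)$ with $q$ holomorphic. Hence $E(V)\lesssim1$. Moreover, for $\rho\le\rho_0$, for $u\in C_c^\infty(D(a,\rho))$ and for $h$ holomorphic on $D(a,\rho)$,
$$
\|u\|_{e^{2V}}\lesssim\rho\|\bar\partial u\|_{e^{2V}},\qquad |h(a)|^2e^{2V(a)}\lesssim\rho^{-2}\int_{D(a,\rho)}|h|^2e^{2V}. \tag{2.1}
$$
The constants depend on $\rho_0$ and $\|\Delta V\|_\infty$.

*Duality.* Let $\Omega$ be open and $w$ positive and continuous. By the Hahn–Banach theorem for the pairing $\int fu$, the inequality $\|u\|_{1/w}\le K\|\bar\partial u\|_{1/w}$ holds on $C_c^\infty(\Omega)$ if and only if, for each $f\in L^2(\Omega,w)$, the equation $\bar\partial s=f$ has a solution with $\|s\|_w\le K\|f\|_w$. It is enough to solve for $f\in C_c^\infty(\Omega)$.

*Hörmander's inequality.* Integration by parts gives
$$
\int|\bar\partial u|^2e^{2V}\ge\frac12\int\Delta V\,|u|^2e^{2V},\qquad u\in C_c^\infty. \tag{2.2}
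$$

### 2.4. Extension and obstacles

We use the Ohsawa–Takegoshi theorem in the form of [14]. If $\phi$ is subharmonic on a domain $\Omega\subset\mathbb C$ containing $0$, there is a holomorphic $h$ on $\Omega$ with $h(0)=1$ and $\int_\Omega|h|^2e^{-\phi}(1+|z|^2)^{-2}\le Ce^{-\phi(0)}$, where $C$ is absolute. After scaling, for $H$ harmonic on $\Omega\ni a$ and $\delta>0$, there is a holomorphic $h$ with
$$
h(a)=e^{-H(a)},\qquad\int_\Omega|h|^2e^{2H}e^{-\pi\delta|z-a|^2}\le C/\delta. \tag{2.3}
$$

Let $V$ be as in Section 2.3 and let $D$ be a disc. The obstacle problem [10, Ch. IV] provides a function $U_D\ge0$, in $W^{2,p}(D)$ for all $p<\infty$ and zero on $\partial D$, such that $V-U_D$ is subharmonic in $D$ and harmonic on $\{U_D>0\}$. In particular $|\Delta U_D|\le\|\Delta V\|_\infty$.

## 3. Proof of the Main Results

### 3.1. Reduction to $\bar\partial$

Let $G$ be any entire function whose zeros are simple and form the set $\Lambda$. Define
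$$
v_t=\log|G|+\sum_{\lambda}\ell(\cdot-\lambda)-\frac{\pi t}2|z|^2,\qquad w_t=e^{2v_t}.
$$
Then $v_t$ is smooth, $\Delta v_t=2\pi(\nu-t)$, and $w_1$ is comparable to (1.2). Changing $G$ adds an arbitrary harmonic function to $v_t$.

The discs $D_\lambda=D(\lambda,2r)$ are disjoint. We have $|G|^2e^{-\pi t|z|^2}\le w_t$, with equality outside $\bigcup D(\lambda,r)$, and
$$
|G(z)|^2e^{-\pi t|z|^2}\asymp|z-\lambda|^2w_t(z)\quad\text{on }D_\lambda. \tag{3.1}
$$
Let $\chi_\lambda\in C_c^\infty(D_\lambda)$ be translates of one function, equal to $1$ on $D(\lambda,r)$. For a function $b$ on $\Lambda$ put
$$
Jb(z)=\sum_\lambda b(\lambda)\chi_\lambda(z)e^{\pi t\bar\lambda(z-\lambda)} .
$$
In this subsection $t=\alpha^2\in[1/2,2]$ and $w=w_t$, and constants depend only on $r$ and $\eta$.

**Lemma 3.1.**

(i) *$Jb=b$ on $\Lambda$, and $\|Jb\|_t+\|G^{-1}\bar\partial Jb\|_w\lesssim|b|_t$.*

(ii) *For smooth $u$, $\ \|uG\|_t\le\|u\|_w\lesssim\|uG\|_t+\|\bar\partial u\|_w$.*

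(iii) *For $f\in C_c^\infty$ there is a smooth $s$ with $\bar\partial s=Gf$ and $\|s\|_t+|s|_t\lesssim\|f\|_w$.*

*Proof.* We have
$$
|e^{\pi t\bar\lambda(z-\lambda)}|^2e^{-\pi t|z|^2}=e^{-\pi t|\lambda|^2}e^{-\pi t|z-\lambda|^2}.
$$
This gives (i), because $\bar\partial Jb$ vanishes on the discs $D(\lambda,r)$. For (ii), apply (2.1) to $\chi_\lambda u$ and sum over $\lambda$, using $w=|G|^2e^{-\pi t|z|^2}$ where $\bar\partial\chi_\lambda\neq0$.

For (iii), duality and (2.2) with $V=\pi t|z|^2/2$ give a solution with $\|s\|_t\lesssim\|Gf\|_t\le\|f\|_w$. It is smooth by ellipticity. The Cauchy formula at $\lambda$ for $\chi_\lambda s\,e^{-\pi t\bar\lambda(z-\lambda)}$, together with (3.1), yields
$$
|s(\lambda)|e^{-\pi t|\lambda|^2/2}\lesssim\int_{D_\lambda}\Big(|s|e^{-\pi t|z|^2/2}+|f|w^{1/2}\Big).
$$
Now apply the Cauchy–Schwarz inequality and sum. ∎

**Proposition 3.2.** *$A(\alpha\Lambda)\asymp E(v_t)$ and $A'(\alpha\Lambda)\asymp E(-v_t)$.*

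*Proof.* Write $A$, $A'$, $E_+$, $E_-$ for the four quantities. All are $\lesssim1$. In each step we may assume that the right-hand side is positive.

**Step 1: $A\gtrsim E_+$.** Let $F$ be entire with $\|F\|_t<\infty$. The function $F-JF$ is holomorphic near $\Lambda$ and vanishes on $\Lambda$, so $u=(F-JF)/G$ is smooth. By Lemma 3.1, $\|\bar\partial u\|_w\lesssim|F|_t$ and $u\in L^2(w)$. Hence
$$\|F\|_t\le\|u\|_w+\|JF\|_t\lesssim E_+^{-1/2}|F|_t .$$

**Step 2: $E_+\gtrsim A$.** Let $u\in C_c^\infty$, and take $s$ from Lemma 3.1(iii) with $f=\bar\partial u$. Then $F=uG-s$ is entire, $\|F\|_t<\infty$, and $|F|_t=|s|_t\lesssim\|\bar\partial u\|_w$. Therefore $\|uG\|_t\lesssim A^{-1/2}\|\bar\partial u\|_w$. Lemma 3.1(ii) gives the same bound for $\|u\|_w$.

**Step 3: $A'\gtrsim E_-$.** Given $b$, duality provides a smooth $u$ with $\bar\partial u=G^{-1}\bar\partial Jb$ and $\|u\|_w\lesssim E_-^{-1/2}|b|_t$. The entire function $F=Jb-uG$ interpolates $b$, and $\|F\|_t\lesssim E_-^{-1/2}|b|_t$.

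**Step 4: $E_-\gtrsim A'$.** Let $f\in C_c^\infty$ and take $s$ from Lemma 3.1(iii). Choose an entire $F$ with $F=s$ on $\Lambda$ and $\|F\|_t\lesssim (A')^{-1/2}\|f\|_w$. The function $s-F-G\,\mathcal Cf$ is entire and vanishes on $\Lambda$. Thus $u=(s-F)/G$ is smooth and $\bar\partial u=f$. By Lemma 3.1(ii), $\|u\|_w\lesssim(A')^{-1/2}\|f\|_w$, and duality finishes the proof. ∎

### 3.2. Dilations and Poincaré inequalities

A positive continuous weight $w$ has *property* (P) if there is $M\ge1$ such that
$$
\|u\|_w\le MR\,\|\bar\partial u\|_w\qquad\text{for all }a\in\mathbb C,\ R>0,\ u\in C_c^\infty(D(a,R)). \tag{P}
$$

**Lemma 3.3.** *Let $V$ be smooth with bounded Laplacian. Then $E(V+\frac{\pi\delta}2|z|^2)\gtrsim\delta$ as $\delta\downarrow0$ if and only if $e^{2V}$ has property* (P).

*Proof.* Put $w=e^{2V}$, $\tilde w=we^{\pi\delta|z|^2}$ and $R=\delta^{-1/2}$. The entire function $e_a(z)=\exp(\pi\delta(\bar az-|a|^2/2))$ satisfies
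$$|e_a|^2w=\tilde w\,e^{-\pi\delta|z-a|^2}.$$
If $E(V+\frac{\pi\delta}2|z|^2)\gtrsim\delta$, testing with $u/e_a$ for $u\in C_c^\infty(D(a,R))$ gives (P) for large $R$. The remaining radii are covered by (2.1).

Conversely, assume (P), and let $u\in C_c^\infty$ and $N\ge1$. Choose $\chi\in C_c^\infty(D(a,2NR))$ with $0\le\chi\le1$, $\chi=1$ on $D(a,NR)$, and $|\nabla\chi|\le2/(NR)$. Applying (P) to $\chi e_au$ gives, with an absolute constant $C$,
$$
\int_{D(a,R)}|u|^2\tilde w\le CM^2N^2R^2\int|\bar\partial u|^2\tilde w\,e^{-\pi\delta|z-a|^2}+CM^2\int_{|z-a|\geq NR}|u|^2\tilde w\,e^{-\pi\delta|z-a|^2}.
$$
Integrate over $a\in\mathbb C$ and divide by $R^2$:
$$
\pi\|u\|_{\tilde w}^2\le CM^2N^2R^2\|\bar\partial u\|_{\tilde w}^2+CM^2e^{-\pi N^2}\|u\|_{\tilde w}^2 .
$$
For large $N=N(M)$ the last term can be absorbed. ∎

Since $\pm v_{1\mp\delta}=\pm v_1+\frac{\pi\delta}2|z|^2$, the two halves of condition (a) are equivalent to property (P) for $w_1$ and for $1/w_1$, respectively.

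### 3.3. The Muckenhoupt condition

**Proposition 3.4.** *For a positive continuous weight $w$ on $\mathbb C$ the following are equivalent.*

(i) *Both $w$ and $1/w$ have property* (P).

(ii) *There is $K$ such that every disc $D$ carries a harmonic function $H_D$ with $[we^{-H_D}]_D\le K$.*

(iii) *There is a harmonic function $H$ on $\mathbb C$ with $we^{-H}\in A_2$.*

*Proof.* **(iii)⇒(i).** We may assume $H=0$. For $u\in C_c^\infty(D(a,R))$ we have $u=\mathcal C\bar\partial u$. On $D(a,R)$, therefore, $|u|$ is at most a constant times $R$ times the maximal function of $\bar\partial u$. Both $w$ and $1/w$ are in $A_2$, so (i) follows.

**(i)⇒(ii).** Let $M$ be a constant in (P) for both weights. After a translation, consider $D=D(0,R)$. We construct two holomorphic functions on $D$ that are almost reciprocal near $0$.

Let $h_1$ have the least norm in $L^2(D,1/w)$ among holomorphic functions with $h_1(0)=1$, and call this norm $m$. The function $f=\mathbf 1_D\,\overline{h_1}/(m^2w)$ satisfies
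$$
\|f\|_w=\frac1m,\qquad\int fh=h(0)\quad\text{for all holomorphic }h\in L^2(D,1/w).
$$
Put
$$u=\mathcal C(\zeta f)=z\,\mathcal Cf-\frac1\pi .$$
If $|z|>R$, the function $\zeta\mapsto\zeta/(z-\zeta)$ is bounded and holomorphic on $D$ and vanishes at $0$. Hence $u(z)=0$. So $u$ is an $L^2$ function supported in $\overline D$, with $\bar\partial u=zf$. After mollification, (P) for $w$ on $D(0,2R)$ gives
$$\|u\|_w\le2MR^2/m .$$
By (P) for $1/w$ and duality, there is $s$ on $D$ with $\bar\partial s=f$ and $\|s\|_w\le MR/m$. Define
$$
h_2=\pi(zs-u)=1+\pi z\,(s-\mathcal Cf)\quad\text{on }D.
$$
The second expression shows that $h_2$ is holomorphic and $h_2(0)=1$. The first shows that $\|h_2\|_w\le3\pi MR^2/m$. Consequently
$$
\int_D|h_1h_2|\le\|h_1\|_{1/w}\|h_2\|_w\le3\pi MR^2. \tag{3.2}
$$
Cauchy's estimates give $|(h_1h_2)'|\lesssim M/R$ on $D(0,R/2)$. Hence $|h_1h_2|\ge1/2$ on $D'=D(0,cR/M)$, with $c>0$ absolute. On $D'$ the function $h_2$ has no zeros and $1/|h_2|\le2|h_1|$. By (3.2),
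$$
[\,|h_2|^2w\,]_{D'}\le\frac{4(3\pi MR^2)^2}{|D'|^2}\lesssim M^6 .
$$
Every disc occurs as some $D'$, so (ii) holds with $H_{D'}=-\log|h_2|^2$.

**(ii)⇒(iii).** Constants now depend on $K$. Add a constant to $H_D$ so that the two means in $[we^{-H_D}]_D$ are equal. Jensen's inequality gives
$$\langle|\log w-H_D|\rangle_D\le\log(2\sqrt K).$$
If $D'=D(a,R)\subset D$ and $D$ has radius at most $4R$, it follows that $\langle|H_D-H_{D'}|\rangle_{D'}\lesssim1$. Therefore
$$
|\nabla(H_D-H_{D'})|\lesssim1/R\quad\text{on }D(a,R/2). \tag{3.3}
$$
These errors are summable over dyadic radii. So $\nabla H_{D(0,2^k)}$ converges locally uniformly to $\nabla H$, for some harmonic function $H$ on $\mathbb C$.

Fix a disc $D(a,R)$. For large $j$, the disc $D(a,2^jR)$ lies in some $D(0,2^k)$ with $2^k\le4\cdot2^jR$. By (3.3), $\nabla H_{D(a,2^jR)}$ also tends to $\nabla H$. Summing (3.3) over $j\ge0$ gives $|\nabla(H-H_{D(a,R)})|\lesssim1/R$ on $D(a,R/2)$. Thus $H-H_{D(a,R)}$ has bounded oscillation there, and $[we^{-H}]_{D(a,R/2)}\lesssim1$. ∎

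### 3.4. Proof of Theorem 1.1

Write $v=v_1$. Proposition 3.2, Lemma 3.3 and Proposition 3.4 show that (a) and (b) are equivalent.

Assume (b), and choose $G$ so that $e^{2v}\in A_2$. Both $e^{2v}$ and $e^{-2v}$ are doubling. Testing with $\chi(\sqrt\delta z)$, for a fixed cutoff function $\chi$, gives $E(\pm v+\frac{\pi\delta}2|z|^2)\lesssim\delta$. So the estimates in (a) are two-sided.

To treat (c), observe that
$$
N_R=\ell_R*(\nu-1)=\eta_R*v-v. \tag{3.4}
$$
If $e^{2v}\in A_2$ and $D=D(a,R)$, Jensen's inequality gives $\langle e^{2|v-\langle v\rangle_D|}\rangle_D\lesssim1$. Since $v\in\mathrm{BMO}$, we also have $|\eta_R*v-\langle v\rangle_D|\lesssim1$ on $D$. This proves (c).

Conversely, assume (c). The Fourier transform
$$\hat\ell(\xi)=\frac{1-\hat\eta(\xi)}{2\pi|\xi|^2}$$
is smooth with bounded derivatives, and $\hat\ell(\xi)\gtrsim(1+|\xi|)^{-2}$. Hence $\eta=\Psi*\ell$ for a Schwartz function $\Psi$. With $\Psi_R=R^{-2}\Psi(\cdot/R)$ we get
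$$
\Delta(\eta_R*v)=2\pi\,\eta_R*(\nu-1)=2\pi R^{-2}\,\Psi_R*N_R .
$$
By (c), the means of $|N_R|$ over discs of radius $R$ are uniformly bounded, so the right side is $O(R^{-2})$. On each disc of radius $R\geq 1$, the function $\eta_R*v$ is therefore harmonic up to $O(1)$. By (3.4), so is $v+N_R$.

Now (c) gives condition (ii) of Proposition 3.4 for $e^{2v}$ on discs of radius at least $1$. On smaller discs that condition holds because $\Delta v$ is bounded. Thus (b) holds. ∎

### 3.5. Proof of Theorem 1.2

One direction is contained in Theorem 1.1. For the other, Proposition 3.2 lets us assume that $E(v_{1-\delta})\ge\kappa\delta$ for all small $\delta$, with $\kappa>0$. We must show that $1/w_1$ has property (P). If it does not, we will find more entire functions than the density of $\Lambda$ permits.

Fix a small $\theta>0$ and then a small $\varepsilon\le\sqrt{\kappa\theta}/4$. If (P) fails, there is $0\ne u\in C_c^\infty(D(a,R))$ with
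$$R\|\bar\partial u\|_{1/w_1}\le\varepsilon\|u\|_{1/w_1}.$$
By (2.1), $R\ge1$ if $\varepsilon$ is small enough. Put $\delta=\theta/R^2$ and $W=1/w_{1-\delta}$.

By linear repetitivity, for large $T$ the disc $D(0,T)$ contains $n\ge cT^2/R^2$ disjoint discs $D(a_j,R)$ on which $\nu(z)=\nu(z-a_j+a)$. Here $c>0$ depends only on the repetitivity constant. On $D(a_j,R)$ we have
$$
W(z)=\frac{|e^{q_j(z)}|^2}{w_1(z-a_j+a)}\,e^{-\pi\delta|z-a_j|^2}
$$
with $q_j$ holomorphic, and the last factor lies in $[1/4,1]$. Let $u_j$ be the function $e^{-q_j}u(\cdot-a_j+a)$, normalized in $L^2(W)$. The $u_j$ have disjoint supports, and $\|\bar\partial u_j\|_W\le2\varepsilon/R$.

Let $\Pi$ be the orthogonal projection of $L^2(W)$ onto its entire functions. By duality, each unit vector $y$ in the span of the $u_j$ satisfies
$$\|y-\Pi y\|_W\le(\kappa\delta)^{-1/2}\cdot2\varepsilon/R\le1/2 .$$
Choose such a $y$ for which $h=\Pi y$ vanishes to order at least $n-1$ at $0$. Then $\|h\|_W\le1$ and $\int_{D(0,T)}|h|^2W\ge1/4$. By (2.1), the function $\Phi=\log|h|-v_{1-\delta}$ is at most a constant $C$. At some $z_0\in D(0,T)$ it is at least $-\log T-C$.

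Apply Jensen's formula to $\Phi$ on $D(z_0,3T)$, whose Green function $g=\log\frac{3T}{|\cdot-z_0|}$ satisfies $g(0)\ge\log3$. Since $\Lambda$ has density one,
$$
(n-1)\log3\le\log T+2C+\int_{D(z_0,3T)}g\,(\nu-1+\delta)=\frac{9\pi\theta}{2}\,\frac{T^2}{R^2}+o(T^2).
$$
Letting $T\to\infty$ gives $c\log3\le9\pi\theta/2$. This is false for small $\theta$. ∎

### 3.6. Proof of Theorem 1.3

For a bounded smooth domain $\Omega$, let $P_\Omega V$ be the harmonic extension of $V|_{\partial\Omega}$. Put
$$\Gamma(V)=\sup_{\Omega,\ z\in\Omega}\,(V-P_\Omega V)(z).$$
Green's formula gives $\Gamma_\pm(t)=\Gamma(\pm v_t)$. By Proposition 3.2, the theorem follows from the next lemma, applied to $V=\pm v_{\alpha^2+\delta}$ and $V=\pm v_{\alpha^2-\delta}$.

**Lemma 3.5.** *Let $V$ be smooth with bounded Laplacian, and let $0<\delta\le1$. Then*
$$
E\big(V+\tfrac{\pi\delta}2|z|^2\big)\ge\pi\delta\,e^{-2\Gamma(V)},\qquad E\big(V-\tfrac{\pi\delta}2|z|^2\big)\lesssim\delta^{-1}e^{-2\Gamma(V)},
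$$
*with a constant depending only on $\|\Delta V\|_\infty$.*

*Proof.* Write $\Gamma=\Gamma(V)$, and let $U_D$ be as in Section 2.4.

**Step 1.** We claim that $\sup_D\max U_D=\Gamma$. If $\Omega\subset D$, subharmonicity gives $V-U_D\le P_\Omega V$, that is,
$$
U_D\ge V-P_\Omega V\quad\text{on }\Omega. \tag{3.5}
$$
Conversely, $U_D$ is smooth where it is positive. If $\varepsilon>0$ is a regular value and $\Omega$ is a component of $\{U_D>\varepsilon\}$, then $V-P_\Omega V=U_D-\varepsilon$ on $\Omega$. By Sard's theorem $U_D\le\Gamma$.

**Step 2.** Let $\Gamma<\infty$ and $u\in C_c^\infty(D)$. The function $\phi=V-U_D$ is continuous and subharmonic, and $V-\Gamma\le\phi\le V$. Applying (2.2) to mollifications of $\phi+\frac{\pi\delta}2|z|^2$ gives the first inequality.

**Step 3.** Let $U\ge0$ be a bounded Lipschitz function on $\mathbb C$ such that $H=V-U$ is harmonic on $\{U>0\}$. Suppose that $|\nabla U|\le L(1+U)$ with $L\ge1$, and that $U(a)\ge5$. We show that
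$$
E\big(V-\tfrac{\pi\delta}2|z|^2\big)\lesssim L^4\delta^{-1}e^{-2U(a)}. \tag{3.6}
$$
Since $|z|^2-|z-a|^2$ is harmonic, we may work with the weight $w=e^{2V-\pi\delta|z-a|^2}$. Let $\Omega$ be the component of $\{U>0\}$ containing $a$, and take $h$ from (2.3). Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $u=\chi(U)h$ on $\Omega$ and $u=0$ elsewhere.

The function $u$ is locally Lipschitz, and $u\in L^2(w)$ because $U$ is bounded. As $\bar\partial u$ vanishes unless $1\le U\le2$, (2.3) gives $\|\bar\partial u\|_w^2\lesssim L^2/\delta$. On $D(a,1/(2L))$ we have $1+U\ge6e^{-1/2}>3$, so $u=h$ there. By (2.1),
$$\|u\|_w^2\gtrsim L^{-2}|h(a)|^2e^{2V(a)}=L^{-2}e^{2U(a)} .$$
This proves (3.6).

**Step 4.** If $\Gamma=\infty$, take discs $D$ of radius at least $1$ with $m=\max U_D\to\infty$, and extend $U_D$ by zero. Interior and boundary gradient estimates for the Poisson equation give $|\nabla U_D|\lesssim1+m$. Then (3.6), at a maximum point, shows that $E(V-\frac{\pi\delta}2|z|^2)=0$.

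If $\Gamma<\infty$, the functions $U_{D(0,n)}$ and their Laplacians are uniformly bounded. A subsequence converges in $C^1_{\rm loc}$ to a function $U\ge0$ with $|\Delta U|\le\|\Delta V\|_\infty$, such that $V-U$ is harmonic on $\{U>0\}$. By Step 1 and (3.5), $\sup U=\Gamma$. Harnack's inequality and the interior gradient estimate give $|\nabla U|\lesssim1+U$. So (3.6) proves the second inequality when $\Gamma>5$. When $\Gamma\le5$ it follows from $E\lesssim1$. ∎

## 4. Perturbed Lattices

This section proves Theorem 1.4. Let $\nu_0=\sum_n\eta(\cdot-n)$, and let $p_0$ be a bounded periodic solution of $\Delta p_0=2\pi(\nu_0-1)$. For $\Lambda=\{n+\xi_n\}$ we take $r=1/8$ and use the identity
$$
\nu-\nu_0=-\sum_n\int_0^1\xi_n\cdot\nabla\eta(\cdot-n-s\xi_n)\,ds. \tag{4.1}
$$

**Proof of (i).** By (4.1), $\nu-\nu_0$ is the divergence of a vector field of size $O(\varepsilon)$. Hence, for every $R>0$,
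$$
|\eta_R*(\nu-\nu_0)|\le C\varepsilon/R,\qquad|\ell_R*(\nu-\nu_0)|\le C\varepsilon R .
$$
Take $R=C\varepsilon/\delta$ and $p=p_0-\ell_R*(\nu-\nu_0)$. Then
$$\Delta(v_{1-\delta}-p)=2\pi\big(\delta+\eta_R*(\nu-\nu_0)\big)\ge0 .$$
Therefore $\Gamma_+(1-\delta)\le2\|p\|_\infty\lesssim1+\varepsilon^2/\delta$. Theorem 1.3 gives the first estimate.

For the second, consider the pattern $\xi_0=0$, $\xi_n=\varepsilon n/|n|$. Let $g=\log^+(R/|\cdot|)$ with $R\ge3$. Then $\int g=\pi R^2/2$, and $\int g(1-\nu_0)=O(1)$ because $p_0$ is bounded. Moreover,
$$
\int g(\nu_0-\nu)=\sum_n\big[(\eta*g)(n)-(\eta*g)(n+\xi_n)\big].
$$
The terms with $1\le|n|\le R-1$ equal $\log(1+\varepsilon/|n|)$. There are $O(R)$ other nonzero terms, each of size $O(\varepsilon/R)$. Thus
$$
\Gamma_+(1-\delta)\ge c\varepsilon R-\tfrac\pi2\delta R^2-C. \tag{4.2}
$$
For independent uniform $\xi_n$, almost surely every finite part of this pattern is approximated arbitrarily well around some lattice point. So (4.2) holds almost surely, for all $R\geq3$ and all $\delta$. The choice $R=c\varepsilon/(\pi\delta)$ gives $\Gamma_+(1-\delta)\ge c'\varepsilon^2/\delta-C'$; if this $R$ is less than $3$, the bound is trivial. Now apply Theorem 1.3. ∎

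**Proof of (ii).** Choose one point in each block, and let $n^*$ be the chosen point in the block of $n$. Since the $\xi_n$ sum to zero on each block, we may subtract $\nabla\eta(\cdot-n^*)$ from each gradient in (4.1). The fundamental theorem of calculus then gives
$$\nu-\nu_0=\sum_{j,k=1}^2\partial_j\partial_kY_{jk},\qquad\|Y_{jk}\|_\infty\le C(d)\sup|\xi_n| .$$
Second-order Riesz transforms map $L^\infty$ to BMO. Hence $\Delta p=2\pi(\nu-\nu_0)$ has a solution with $\|p\|_{\rm BMO}\le C'(d)\sup|\xi_n|$. If this norm is small, the John–Nirenberg inequality gives $e^{2(p_0+p)}\in A_2$. Since $v_1-p_0-p$ is harmonic, condition (b) holds. ∎

**Proof of (iii).** We have $|\lambda_n-n|\lesssim1/|n|$, so the set is separated. Let $Q=\eta*\log|\cdot|$, which satisfies $|\nabla Q(z)|\lesssim1/(1+|z|)$. Define
$$
p(z)=\sum_{n\ne0}\Big[Q(z-\lambda_n)-Q(z-n)-\log\frac{|\lambda_n|}{|n|}\Big],\qquad S(R)=\sum_{0<|n|\le R}\frac{\operatorname{Re}b_n}{2\pi|n|^2}.
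$$
For $|n|>2|z|+C$ the bracket equals $\log|1-z/\lambda_n|-\log|1-z/n|=O(|z|/|n|^3)$, and these terms sum to $O(1)$. For the other $n$,
$$
\sum|Q(z-\lambda_n)-Q(z-n)|\lesssim\sum_{0<|n|\le2|z|+C}\frac1{|n|(1+|z-n|)}\lesssim1 .
$$
Up to a bounded error, $S$ is a Lipschitz function of $\log R$. It follows that $p(z)=-S(|z|)+O(1)$ and that $p\in\mathrm{BMO}$.

The function $v_1-p_0-p$ is harmonic, and harmonic functions in BMO are constant. So (b) holds if and only if $e^{-2S(|z|)}\in A_2$. This weight is essentially constant on dyadic annuli, so only discs centered at $0$ need to be tested. With $a_j^\pm=4^je^{\pm2S(2^j)}$, the condition reads
$$\sum_{0\le j\le k}a_j^\pm\lesssim a_k^\pm\qquad\text{for both signs and all }k.$$
This holds if and only if $a_j^\pm\lesssim q^{k-j}a_k^\pm$ for some $q<1$ and all $j\le k$, which is the stated condition.

Finally, $\sum_{R<|n|\le R'}(2\pi|n|^2)^{-1}=\log(R'/R)+O(1)$. Hence the condition holds if $\sup|\operatorname{Re}b_n|<1$, and it fails for $b_n\equiv1$. ∎

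**Proof of (iv).** The gaps of the sequence $x_m=\lfloor m\tau\rfloor/\tau=m-\{m\tau\}/\tau$ follow the Fibonacci word. So $\Lambda$ is linearly repetitive, and it has density one. By Theorem 1.2 and (1.1), it suffices to show that (c) fails.

Let $j$ run over the large Fibonacci numbers, and let $\omega_j$ be $j\tau$ minus the nearest integer. Then $|\omega_j|\asymp1/j$. By equidistribution, the mean value of $e^{-2\pi i\omega_jx_m}$ over $m$ is
$$
c_j=\int_0^1e^{-2\pi i(j-\omega_j/\tau)y}\,dy,\qquad|c_j|\asymp|\omega_j|/j\asymp\omega_j^2 .
$$
The Fourier–Bohr coefficient of $N_R$ at the frequency $(\omega_j,0)$ is therefore
$$
c_j\,\hat\eta(\omega_j,0)\,\frac{1-\hat\eta(R\omega_j,0)}{2\pi\omega_j^2}.
$$
As $R\to\infty$, its modulus tends to a limit that is bounded below uniformly in $j$. By Bessel's inequality, the mean value of $|N_R|^2$ over the plane tends to infinity with $R$. This contradicts (c). ∎
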